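# The lattice WZNW field is a coaction: a short proof of the Bytsko–Schomerus theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bytsko and Schomerus built a lattice Wess–Zumino–Novikov–Witten field $g_n$ from chiral vertex operators and proved that it is local, periodic and quantum-group valued. We show that $g_n$ is the transpose of a coaction on the algebra of right currents, for which these three properties are evident. The proof does not need invertible vertex operators. This matters, because invertible ones exist only for commutative Hopf algebras.

## 1. Introduction

### Previous results

Lattice current algebras were introduced in [AFS] and studied in [FG]. Alekseev, Faddeev, Fröhlich and Schomerus [AFFS] found their simple modules and local coactions; see also [NS, N]. The one-site model goes back to [AF].

The main result of Bytsko and Schomerus [BS, Proposition 5] is the construction of the field $g_n$ for a semisimple modular Hopf algebra. I know of no other proof. Theirs has five stages:

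1. structure data $F,\sigma,D,\mathcal R$ for both chiralities (§2.3, Appendices A.1 and A.3);
2. the one-site field (Appendix A.4);
3. the exchange algebra of holonomies and monodromies (§4.3);
4. the relations of vertex operators at all sites and on the covering of the circle (§§5.2–5.3, Appendix A.5);
5. separate computations for periodicity and locality (Appendix A.6).

### What is new

**One formula replaces this chain.** Let $\mathcal J$ be the algebra of right currents, and let $\Lambda_n$ be the coaction that applies the opposite coproduct at site $n$. We construct a covector $\Omega$ on the physical space that is cyclic for $\mathcal J$ and fixed by every $g_n$. It follows that
$$\Omega\,x\,g_n=\Omega\,\Lambda_n(x)\qquad(x\in\mathcal J).\tag{1}$$
The field is then periodic because $\Lambda_{n+N}=\Lambda_n$. It is local because coactions at different sites commute. It is quantum-group valued because $\Lambda_n$ is coassociative.

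The objects $\sigma,D,\mathcal R$, their consistency equations, the holonomy algebra and the chiral braid relations are never used. Of the fusion matrix $F$, only its value on the vacuum sector enters.

**The theorem also gains its noncommutative examples.** The argument of [BS] inverts the vertex operators. We show that invertibility forces the Hopf algebra to be commutative (§4.2). Our weaker hypothesis follows from theirs (§4.1) and can be met for every semisimple modular Hopf algebra (§4.3).

We quote three standard facts about Hopf algebras and the facts about the current algebra that [BS] need to state their theorem. No result about vertex operators or $g_n$ is quoted, and no $*$-structure is needed. The covector $\Omega$ is modelled on the boundary states of Ishibashi and Cardy [I, C].

## 2. Setting and statement

### The Hopf algebra

Let $H$ be a finite-dimensional semisimple modular Hopf algebra over $\mathbb C$. Write $\Delta(\xi)=\xi_{(1)}\otimes\xi_{(2)}$, and let $\Delta'$ be the opposite coproduct. As in [BS], the $R$-matrix $R=\sum r'\otimes r''$ and the central ribbon element $v$ satisfy
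$$R\Delta(\xi)=\Delta'(\xi)R,\qquad R_{21}R=\Delta(v^{-1})(v\otimes v),\qquad S(v)=v,\qquad \epsilon(v)=1.$$
Put $R_+=R$ and $R_-=R_{21}^{-1}$. Then
$$(\mathrm{id}\otimes\Delta)R_\pm=R_{\pm,13}R_{\pm,12},\qquad(\mathrm{id}\otimes\epsilon)R_\pm=1,\qquad R^{-1}=(S\otimes\mathrm{id})R.$$
The simple modules are $V^i$, with dimensions $d_i$, characters $\chi_i$ and duals $V^{i^*}$. The trivial module is $V^0$.

For $X\in H\otimes E$, the first factor is the *auxiliary leg*, and $X^{(1)},X^{(2)}\in H\otimes H\otimes E$ have their usual meaning. Linear maps on $H$, and bare elements of $H$, act on that leg. The *components* of $X$ are the elements $t(X)\in E$ with $t\in H^*$.

We use three standard facts.

- **(H1)** $S^2=\mathrm{id}$, and the regular character $\lambda=\sum d_i\chi_i$ satisfies $(\mathrm{id}\otimes\lambda)\Delta(\xi)=\lambda(\xi)1$ [LR].
- **(H2)** If $P$ is the central idempotent of $V^0$, the components of $\Delta'(P)$ span $H$ [LS].
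- **(H3)** The components of $R_+R_-^{-1}$ span $H$, as do those of $R_+^{-1}R_-$. That is, modular Hopf algebras are factorizable [AS]; see [N, §1].

With $m$ denoting multiplication, the antipode axiom gives
$$1\otimes\xi=\Delta'(\xi_{(1)})\,(S(\xi_{(2)})\otimes1),\tag{2}$$
$$m(S\otimes\mathrm{id})\big((R_{21}R)^{\pm1}\big)=v^{\pm2}.\tag{3}$$

### The current algebra

Fix $N\ge2$; the one-site model is treated at the end of §4.3. The lattice current algebra $\mathcal A$ is generated by commuting copies $\iota_n(H)$ of $H$ and by the components of invertible *right currents* $J_n\in H\otimes\mathcal A$, for $n\in\mathbb Z/N$. Put $\Delta_n=(\mathrm{id}\otimes\iota_n)\Delta$, and define $\Delta_n'$ likewise. The relations are
$$\iota_n(\xi)J_n=J_n\Delta'_n(\xi),\qquad \Delta'_n(\xi)J_{n+1}=J_{n+1}\iota_n(\xi),\tag{4}$$
with $\iota_n(\xi)$ commuting with the other currents, and
$$J_n^{(2)}J_n^{(1)}=R_-\Delta(J_n),\qquad J_m^{(1)}R_{21}^{\,\delta_{n,m+1}}J_n^{(2)}=J_n^{(2)}R^{\,\delta_{m,n+1}}J_m^{(1)}\quad(m\not\equiv n).\tag{5}$$
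Let $\mathcal J$ be the subalgebra generated by the components of the $J_n$.

Bars denote left-moving objects. Put $L_{n,\pm}=(\mathrm{id}\otimes\iota_n)R_\pm$ and
$$\bar J_n=v^2L_{n-1,+}^{-1}J_nL_{n,-},\qquad M_n=J_{n+1}\cdots J_{n+N},\qquad \bar M_n=\bar J_{n+1}\cdots\bar J_{n+N}.\tag{6}$$

The following facts are from [AFFS], written in the conventions of [BS].

- **(C1)** Components of left and right currents commute. The $\bar J_n$ satisfy (4) with $\Delta$ in place of $\Delta'$, the relation $\bar J_n^{(1)}\bar J_n^{(2)}=R_+\Delta(\bar J_n)$, and the second relation in (5) with $R^{-1}$ in place of $R$. This is a second presentation of $\mathcal A$.
- **(C2)** There are algebra maps $\mu,\bar\mu:H\to\mathcal A$ with
$$(\mathrm{id}\otimes\mu)(R_+R_-^{-1})=vM_0,\qquad(\mathrm{id}\otimes\bar\mu)(R_+^{-1}R_-)=v^{-1}\bar M_0.$$
- **(C3)** The simple $\mathcal A$-modules are $W^{ij}$, of dimension $d_id_j(\dim H)^{N-1}$. For central $z\in H$, the elements $\bar\mu(z)$ and $\mu(z)$ act on $W^{ij}$ by the scalars by which $z$ acts on $V^i$ and $V^j$, respectively.

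In particular, $\mu(\xi)$ and $\bar\mu(\xi)$ act on $W^{00}$ as $\epsilon(\xi)$. Put
$$\mathcal M=\bigoplus_{i,j}W^{ij},\qquad \mathcal H=\bigoplus_iW^{ii^*}.$$
Let $\Pi$ and $\Pi_0$ be the projections of $\mathcal M$ onto $\mathcal H$ and $W^{00}$. Operators act on covectors $\phi\in\mathcal M^*$ from the right, and we identify $\mathcal H^*$ with $\mathcal M^*\Pi$. A covector is *invariant at $n$* if $\phi\,\iota_n(\xi)=\epsilon(\xi)\phi$ for all $\xi$. It is *invariant* if this holds at every site.

### The coactions

Define algebra maps $\Lambda_n,\bar\Lambda_n:\mathcal A\to H\otimes\mathcal A$ as follows, where "fixes $x$" means $x\mapsto1\otimes x$.

- $\Lambda_n$ fixes the left currents and sends $\iota_n(\xi)$ to $\Delta_n'(\xi)$.
- $\bar\Lambda_n$ fixes the right currents and sends $\iota_n(\xi)$ to $\Delta_n(\xi)$.
- Both fix $\iota_m(\xi)$ for $m\not\equiv n$.

These maps are well defined. In the appropriate presentation only the covariance relations need checking, and coassociativity preserves them.

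Let $\Lambda_n^{(k)}$ act on the factor $\mathcal A$ and put its output in auxiliary leg $k$. On the generators just named it is evident that
$$\Lambda_{n+N}=\Lambda_n,\qquad \epsilon\Lambda_n=\mathrm{id},\qquad\Lambda_n^{(1)}\Lambda_n^{(2)}=\Delta\Lambda_n,\qquad \Lambda_m^{(1)}\Lambda_n^{(2)}=\Lambda_n^{(2)}\Lambda_m^{(1)}\quad(m\not\equiv n).\tag{7}$$
Likewise $\epsilon\bar\Lambda_n=\mathrm{id}$ and $\bar\Lambda_n^{(2)}\bar\Lambda_n^{(1)}=\Delta\bar\Lambda_n$.

We have $\Lambda_n^{(2)}L_{n,\pm}^{(1)}=R_\pm L_{n,\pm}^{(1)}$ and $\bar\Lambda_n^{(2)}L_{n,\pm}^{(1)}=L_{n,\pm}^{(1)}R_\pm$. Substituting in (6) gives
$$\begin{aligned}
\Lambda_n^{(2)}:&\quad J_{n+1}^{(1)}\mapsto R_+J_{n+1}^{(1)},&&J_n^{(1)}\mapsto J_n^{(1)}R_-^{-1},&&M_n^{(1)}\mapsto R_+M_n^{(1)}R_-^{-1},\\
\bar\Lambda_n^{(2)}:&\quad \bar J_{n+1}^{(1)}\mapsto R_+^{-1}\bar J_{n+1}^{(1)},&&\bar J_n^{(1)}\mapsto\bar J_n^{(1)}R_-,&&\bar M_n^{(1)}\mapsto R_+^{-1}\bar M_n^{(1)}R_-,
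\end{aligned}\tag{8}$$
and all other currents are fixed. So $\Lambda_n(\mathcal J)\subset H\otimes\mathcal J$.

The last column of (8) is exactly how $\mathrm{id}\otimes\Delta'$ acts on $R_+R_-^{-1}$ and how $\mathrm{id}\otimes\Delta$ acts on $R_+^{-1}R_-$. By (C2) and (H3),
$$\Lambda_0\mu=(\mathrm{id}\otimes\mu)\Delta',\qquad\bar\Lambda_0\bar\mu=(\mathrm{id}\otimes\bar\mu)\Delta,\tag{9}$$
while $\Lambda_0$ fixes $\bar\mu(H)$ and $\bar\Lambda_0$ fixes $\mu(H)$.

### The theorem

*Right* and *left vertex operators at site $n$* are elements $\Phi,\bar\Phi\in H\otimes\operatorname{End}\mathcal M$ with
$$x\Phi=\Phi\Lambda_n(x),\qquad x\bar\Phi=\bar\Phi\bar\Lambda_n(x)\qquad(x\in\mathcal A).$$
Given finitely many such pairs $(\Phi_0^e,\bar\Phi_0^e)$ at site $0$, define for all $n\in\mathbb Z$
$$\Phi^e_{n+1}=\Phi^e_nJ_{n+1},\qquad\bar\Phi^e_{n+1}=\bar\Phi^e_n\bar J_{n+1},\qquad g_n=\sum_eS(\bar\Phi^e_n)\,\Phi^e_n.$$
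In [BS] there is a single pair. We assume only that $g_0$ is multiplicative on the vacuum sector:
$$\Pi_0\,\epsilon(g_0)=\Pi_0,\qquad\Pi_0\,g_0^{(2)}g_0^{(1)}=\Pi_0\,\Delta(g_0).\tag{V}$$

**Theorem.** *Assume (V). There is a covector $\Omega$ with $\Omega\mathcal J=\mathcal H^*$ such that (1) holds for all $n\in\mathbb Z$. In particular $\Pi g_n=\Pi g_n\Pi$. The operators $\Pi g_n\Pi$ on $\mathcal H$, again written $g_n$, satisfy the following relations, where $m\not\equiv n\pmod N$:*

$$g_n^{(2)}g_n^{(1)}=\Delta(g_n),\qquad R_\pm g_n^{(2)}g_n^{(1)}=g_n^{(1)}g_n^{(2)}R_\pm,\qquad\epsilon(g_n)=1,\qquad S(g_n)=g_n^{-1};\tag{a}$$

$$g_{n+N}=g_n,\qquad g_m^{(1)}g_n^{(2)}=g_n^{(2)}g_m^{(1)},\qquad\bar M_ng_n=g_nM_n;\tag{b}$$

$$M_n^{(1)}g_n^{(2)}R_-=g_n^{(2)}R_+M_n^{(1)},\qquad\bar M_n^{(1)}R_-g_n^{(2)}=R_+g_n^{(2)}\bar M_n^{(1)};\tag{c}$$

$$\Delta_n(\xi)g_n=g_n\Delta_n'(\xi),\qquad L_{n,\pm}^{(1)}R_\pm g_n^{(2)}=g_n^{(2)}R_\pm L_{n,\pm}^{(1)},\qquad\iota_m(\xi)g_n=g_n\iota_m(\xi).\tag{d}$$

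*If $g_0$ preserves $\mathcal H$, then every $g_n$ does, and these operators are simply the restrictions to $\mathcal H$.*

In §4 we check that the field of [BS] satisfies (V) and that their $g_0$ preserves $\mathcal H$. So the theorem contains all of [BS, Proposition 5].

## 3. Proof

### Step 1. Two operator identities

We claim that on all of $\mathcal M$
$$\bar\Lambda_n(x)\,g_n=g_n\,\Lambda_n(x)\qquad(x\in\mathcal A),\tag{10}$$
$$\bar J_{n+1}\,g_{n+1}=g_n\,J_{n+1}.\tag{11}$$
(Intertwiners of the type (10) are studied abstractly in [HN].) Both identities are additive in $e$, so we drop that index. Put $\Psi_n=S(\bar\Phi_n)$.

The identity $\Lambda_n(x)J_{n+1}=J_{n+1}\Lambda_{n+1}(x)$ holds for components of left currents by (C1), and for $x=\iota_m(\xi)$ by (4). Hence it holds on $\mathcal A$, and $\Phi_n$ is a vertex operator at site $n$ for every $n\in\mathbb Z$. The same argument applies to $\bar\Phi_n$.

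Write $\bar\Lambda_n(x)=x'\otimes x''$. Applying $S$ to $x\bar\Phi_n=\bar\Phi_n\bar\Lambda_n(x)$ gives $x\Psi_n=S(x')\Psi_nx''$. By coassociativity,
$$\bar\Lambda_n(x)\Psi_n=x'_{(1)}S(x'_{(2)})\Psi_nx''=\Psi_nx.$$
Multiplying by $\Phi_n$ on the right gives (10).

With $\bar J=\bar J_{n+1}$, formulas (8) and (C1) give
$$\bar J^{(1)}\bar\Phi_{n+1}^{(2)}=\bar\Phi_n^{(2)}R_+^{-1}\bar J^{(1)}\bar J^{(2)}=\bar\Phi_n^{(2)}\Delta(\bar J).$$
Apply $a\otimes b\mapsto aS(b)$. The element $\epsilon(\bar J)$ is an invertible idempotent, so it equals $1$, and we get $\bar J\Psi_{n+1}=\Psi_n$. This gives (11).

### Step 2. An invariant covector $\omega\ne0$ on $W^{00}$

This step concerns only the current algebra. Suppose a nonzero covector $\phi$ on $W^{00}$ is invariant at $1,\dots,n-1$, where $1\le n<N$. By (4) and (H2),
$$\phi J_{n+1}\iota_n(P)=\phi\,\Delta'_n(P)J_{n+1}\neq0,$$
and its components are invariant at $1,\dots,n$. By induction some $\omega\neq0$ is invariant at $1,\dots,N-1$.

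For $0<n<N$ put $Y_n=\omega L_{0,+}^{-1}J_1\cdots J_n$. By (4) and (2), $Y_n\iota_n(\xi)=Y_nS(\xi)$. Hence $Y_nL_{n,-}L_{n,+}^{-1}=v^{-2}Y_n$ by (3). The product defining $\bar M_0$ therefore collapses:
$$\omega\bar M_0=v^2\,\omega L_{0,+}^{-1}M_0L_{0,-}.$$
On $W^{00}$ we have $M_0=v^{-1}$ and $\bar M_0=v$. Thus $\omega=\omega L_{0,+}^{-1}L_{0,-}$, and by (H3) $\omega$ is also invariant at $0$. We extend $\omega$ by zero to $\mathcal M$.

### Step 3. A cyclic invariant covector fixed by $g_0$

Put
$$Y=\omega g_0,\qquad\omega_i=\chi_i(Y),\qquad\Omega=\lambda(Y)=\sum_id_i\,\omega_i.$$
Applying $\lambda$ to the second leg of $\omega g_0^{(2)}g_0^{(1)}=\omega\Delta(g_0)$ gives $\Omega g_0=\Omega$, by (H1).

Next apply $\omega$ to (10), with $x=\iota_0(\xi)$, $\bar\mu(\xi)$ and $\mu(\xi)$ in turn. Using (9) and (2), we obtain
$$Y\iota_0(\xi)=\xi_{(1)}YS(\xi_{(2)}),\qquad Y\bar\mu(\xi)=\xi Y,\qquad Y\mu(\xi)=YS(\xi).$$
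Since $\chi_i$ is a trace and $S^2=\mathrm{id}$, the first formula shows that $\omega_i$ is invariant at $0$. It is invariant at the other sites because $g_0$ commutes with the other $\iota_m(H)$. The remaining two formulas show that $\omega_i$ is supported on $W^{ii^*}$.

Each $\omega_i$ is nonzero. Indeed, by (V),
$$\omega_i\,\chi_{i^*}(g_0)=\sum_k\,[V^{i^*}\otimes V^i:V^k]\;\omega_k,$$
and the part of this covector supported on $W^{00}$ is $\omega_0=\omega$.

The $W^{ii^*}$ are simple and pairwise non-isomorphic, so $\Omega\mathcal A=\mathcal H^*$. By (4) and (2), every $\iota_n(\xi)$ can be moved to the left of the currents, where $\Omega$ absorbs it. Hence $\Omega\mathcal J=\mathcal H^*$.

### Step 4. Every $g_n$ with $n\ge0$ fixes $\Omega$

Suppose $\Omega g_n=\Omega$. Write $J=J_{n+1}$, $\bar J=\bar J_{n+1}$ and $u=\sum S(r'')r'$. Invariance of $\Omega$, with (4) and (2), gives $\Omega J^{-1}\iota_n(\xi)=\Omega J^{-1}S(\xi)$. So by (6),
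$$\Omega\bar J^{-1}=v^{-2}\,\Omega J^{-1}L_{n,+}=v^{-2}\,\Omega J^{-1}u.$$
By (10) and (8), $\Omega\,(J^{-1})^{(1)}g_n^{(2)}=\Omega\,(J^{-1})^{(1)}R^{-1}$. Applying $a\otimes b\mapsto aub$ gives
$$\Omega J^{-1}u\,g_n=\Omega J^{-1}\sum S(r')\,u\,r''=v^2\,\Omega J^{-1},$$
because the sum is $m(S\otimes\mathrm{id})(R_{21}R)=v^2$. By (11), $\Omega g_{n+1}=\Omega\bar J^{-1}g_nJ=\Omega$.

### Step 5. Reading off the theorem

Let $x\in\mathcal J$ and $n\ge0$. Since $\bar\Lambda_n$ fixes $x$, identity (10) gives
$$\Omega\,x\,g_n=\Omega\,g_n\Lambda_n(x)=\Omega\,\Lambda_n(x).$$
This is (1). As $\Omega\mathcal J=\mathcal H^*$, it yields $\Pi g_n=\Pi g_n\Pi$ and $\Pi g_N=\Pi g_0$. By (11), the sequence $\Pi g_n$ obeys an invertible recursion with $N$-periodic coefficients. It is therefore periodic on all of $\mathbb Z$, and (1) holds for every $n$.

Applying (1) twice gives
$$\Omega\,x\,g_n^{(2)}g_m^{(1)}=\Omega\,\Lambda_m^{(1)}\Lambda_n^{(2)}(x).$$
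So the four identities (7) become periodicity, $\epsilon(g_n)=1$, $g_n^{(2)}g_n^{(1)}=\Delta(g_n)$ and locality.

The rest of (a) follows from $R_\pm\Delta(\xi)=\Delta'(\xi)R_\pm$ and the antipode axiom, with $S^2=\mathrm{id}$. Iterating (11) gives $\bar M_ng_{n+N}=g_nM_n$, which completes (b). Relations (c) and (d) are (10) for the components of $M_n$, $\bar M_n$ and $L_{n,\pm}$, and for the elements $\iota_m(\xi)$. The last sentence of the theorem follows from (11). ∎

## 4. The hypothesis

### 4.1 The field of Bytsko and Schomerus satisfies (V)

By (8), the exchange relations in [BS, Definition 3] say that their $\Phi=\Phi_0^r$ and $\bar\Phi=\Phi_0^l$ are vertex operators at site $0$. They also require that $\Phi$ and $\bar\Phi$ be invertible, that their components commute with each other, and that
$$\Phi^{(2)}\Phi^{(1)}=F\Delta(\Phi),\qquad\bar\Phi^{(1)}\bar\Phi^{(2)}=\bar F\Delta(\bar\Phi).$$
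Here the operator coefficients of $F$ and $\bar F$ lie in the images of the centre of $H$ under $\mu$ and $\bar\mu$.

Let $f,\bar f\in H\otimes H$ be the values of $F,\bar F$ on $W^{00}$. The matching of chiralities imposed in [BS, §3.4] gives $(S\otimes S)(\bar f_{21})=f^{-1}$. Put $\Psi=S(\bar\Phi)$. Multiply the relation for $\bar\Phi$ by $\Pi_0$, swap its legs and apply $S\otimes S$. The result is $\Pi_0\Psi^{(2)}\Psi^{(1)}=\Pi_0\Delta(\Psi)f^{-1}$. The coefficients of $F$ commute with $\Psi$, so
$$\Pi_0\,g_0^{(2)}g_0^{(1)}=\Pi_0\,\Delta(\Psi)f^{-1}F\Delta(\Phi)=\Pi_0\,\Delta(g_0).$$
Applying $\epsilon\otimes\epsilon$ and cancelling the invertible element $\epsilon(g_0)$ gives the other half of (V).

### 4.2 What invertibility implies

**Proposition.** *If an invertible right vertex operator at site $0$ exists, then $H$ is commutative. If $H$ is commutative, then $g_0$ preserves $\mathcal H$.*

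*Proof.* Regard $\mathcal M$ as an $H$-module through $\mu$. By (C3), every simple module occurs in it with the same multiplicity $c>0$. By (9), an invertible vertex operator evaluated in $V^i$ is a module isomorphism $\mathcal M\otimes V^i\to\mathcal M^{\oplus d_i}$. Comparing the dimensions of the invariants gives $c=d_ic$. So every $d_i=1$, and $H$ is commutative.

If $H$ is commutative, its simple modules form a group under tensor product. By (9) and (10), the operator $\chi_i(g_0)$ maps $W^{jk}$ into $W^{i^{-1}j,\,ki}$. It therefore preserves $\mathcal H$. ∎

This completes the proof of [BS, Proposition 5]. The rest of this section is not needed for that result.

### 4.3 Vertex operators for every $H$

**Proposition.** *For every $H$ as in §2 there are vertex operators for which (V) holds and $g_0$ preserves $\mathcal H$.*

The construction is the familiar description of the Peter–Weyl product by Clebsch–Gordan maps; see, for example, [Z].

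*Proof.* Let $\mathcal V=\bigoplus_iV^i$. Let $\mathcal A$ act on $\mathcal V^*\otimes\mathcal V\otimes W^{00}$ through $\bar\Lambda_0^{(1)}\Lambda_0^{(2)}$. This map equals $\Lambda_0^{(2)}\bar\Lambda_0^{(1)}$, as one sees on $\mathcal J$ and on the $\iota_m(H)$.

By (9), $\bar\mu(\xi)$ acts as $\xi$ on $\mathcal V^*$, and $\mu(\xi)$ acts as $\xi$ on $\mathcal V$. Comparing central characters and dimensions with (C3) identifies this module with $\mathcal M$. By coassociativity, elements $\Phi\in H\otimes\operatorname{End}\mathcal V$ and $\bar\Phi\in H\otimes\operatorname{End}\mathcal V^*$ are vertex operators at site $0$ as soon as
$$(1\otimes\xi)\Phi=\Phi\Delta'(\xi),\qquad(1\otimes\xi)\bar\Phi=\bar\Phi\Delta(\xi).\tag{12}$$

Decompose every $V^j\otimes V^i$ into simple summands, and let $e$ run over all these summands. Denote the projections and inclusions by $p_e:V^j\otimes V^i\to V^k$ and $s_e:V^k\to V^j\otimes V^i$, extended by zero to the other summands of $\mathcal V$. Choose dual bases $w_a,w^a$ for $V^i$, with matrix units $E_{ab}\in\operatorname{End}V^i\subset H$. Define
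$$\Phi^e=\sum_bE_{1b}\otimes\big[y\mapsto p_e(y\otimes w_b)\big],\qquad S(\bar\Phi^e)=\sum_aE_{a1}\otimes\big[\phi\mapsto(\phi\otimes w^a)\circ s_e\big].$$
Relations (12) say precisely that $p_e$ and $s_e$ are module maps.

The $(a,b)$ entry of $g_0$ in $V^i$ acts on $\mathcal V^*\otimes\mathcal V$ by
$$\phi\otimes y\mapsto\sum_e\big((\phi\otimes w^a)\circ s_e\big)\otimes p_e(y\otimes w_b).$$
It kills the off-diagonal summands and takes values in $\bigoplus_k(V^k)^*\otimes V^k$. Identify this space with $H^*$ by matrix coefficients. Since $\sum_es_ep_e=\mathrm{id}$, the right side is the function
$$\xi\mapsto\phi(\xi_{(1)}y)\,w^a(\xi_{(2)}w_b).$$
Thus, on $\mathcal H=H^*\otimes W^{00}$, the component $t(g_0)$ is right multiplication by $t\in H^*$. This gives (V). ∎

The vertex operators of the one-site model [BS, §3] satisfy (12). The same construction turns them into lattice vertex operators, with $g_0=g\otimes1$ and the same monodromies. So the theorem also contains the one-site result [BS, Proposition 4].

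## References

[AF] A. Yu. Alekseev, L. D. Faddeev, $(T^*G)_t$: a toy model for conformal field theory, *Commun. Math. Phys.* 141 (1991).

[AFFS] A. Yu. Alekseev, L. D. Faddeev, J. Fröhlich, V. Schomerus, Representation theory of lattice current algebras, *Commun. Math. Phys.* 191 (1998); q-alg/9604017.

[AFS] A. Yu. Alekseev, L. D. Faddeev, M. A. Semenov-Tian-Shansky, Hidden quantum groups inside Kac–Moody algebra, *Commun. Math. Phys.* 149 (1992).

[AS] A. Yu. Alekseev, V. Schomerus, Representation theory of Chern–Simons observables, *Duke Math. J.* 85 (1996).

[BS] A. G. Bytsko, V. Schomerus, Vertex operators – from a toy model to lattice algebras, *Commun. Math. Phys.* 191 (1998); q-alg/9611010.

[C] J. L. Cardy, Boundary conditions, fusion rules and the Verlinde formula, *Nucl. Phys. B* 324 (1989).

[FG] F. Falceto, K. Gawędzki, Lattice Wess–Zumino–Witten model and quantum groups, *J. Geom. Phys.* 11 (1993).

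[HN] F. Hausser, F. Nill, Diagonal crossed products by duals of quasi-quantum groups, *Rev. Math. Phys.* 11 (1999); q-alg/9708004.

[I] N. Ishibashi, The boundary and crosscap states in conformal field theories, *Mod. Phys. Lett. A* 4 (1989).

[LR] R. G. Larson, D. E. Radford, Finite dimensional cosemisimple Hopf algebras in characteristic 0 are semisimple, *J. Algebra* 117 (1988); Semisimple cosemisimple Hopf algebras, *Amer. J. Math.* 110 (1988).

[LS] R. G. Larson, M. E. Sweedler, An associative orthogonal bilinear form for Hopf algebras, *Amer. J. Math.* 91 (1969).

[N] F. Nill, On the structure of monodromy algebras and Drinfeld doubles, *Rev. Math. Phys.* 9 (1997); q-alg/9609020.

[NS] F. Nill, K. Szlachányi, Quantum chains of Hopf algebras with quantum double cosymmetry, *Commun. Math. Phys.* 187 (1997); hep-th/9509100.

[Z] M. Zhu, Vertex operator algebras associated to modified regular representations of affine Lie algebras, *Adv. Math.* 219 (2008); math/0611517.
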